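\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}
\title{Volumes of Graded Families of Ideals by Induction on Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cutkosky's theorem that the volume of a graded family of $m_R$-primary ideals in a local ring $R$ is a limit. The proof applies to all analytically unramified local rings, and more generally whenever the nilradical of the completion has dimension less than $\dim R$. It rests on one inequality between the colength of an ideal and the colengths of its powers, which is proved by normalizing and cutting with a hypersurface. No Okounkov bodies, semigroup asymptotics or theorems of Izumi type are used. The formula ``volume = multiplicity'', and a Lech type inequality with an error term of optimal order, follow at once.
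\end{abstract}

\maketitle

\section{Introduction}

Ein, Lazarsfeld and Smith \cite{ELS} attached a volume to every graded family of $m_R$-primary ideals. Here $(R,m_R)$ is a Noetherian local ring of dimension $d>0$, and a sequence of ideals $\{I_n\}_{n\ge 0}$ is called a graded family if $I_0=R$ and $I_iI_j\subset I_{i+j}$ for all $i,j$. When the $I_n$ are $m_R$-primary for $n>0$, the volume is
$$
{\rm vol}(I_*)=\limsup_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d/d!}.
$$
Musta\c{t}\u{a} \cite{Mus} showed that ${\rm vol}(I_*)=\lim_p e(I_p)/p^d$ in a regular local ring containing a field. Using the convex bodies of Okounkov \cite{Ok}, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} proved this formula, with the volume a true limit, at closed points of varieties over an algebraically closed field.

The main theorem of Cutkosky's paper \cite{C1} is that the volume is a limit if $R$ is analytically unramified and equicharacteristic with perfect residue field (Theorem 5.8 \cite{C1}). That paper also treats regular local rings, and analytically unramified local rings with algebraically closed residue field. In \cite{C2} he weakened the hypothesis to $\dim N(\hat R)<d$, where $N(\hat R)$ is the nilradical of the completion. By examples of Dao and Smirnov (see \cite{C2}), it cannot be weakened further.

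These proofs construct a valuation of rational rank $d$ from a regular point of a normalized blow up, and use it to turn lengths into numbers of points in semigroups. Rees' version of Izumi's theorem, or H\"ubl's linear Zariski subspace theorem, is needed to bound the semigroups. The points are then counted by the theorems of Okounkov, Khovanskii and Lazarsfeld--Musta\c{t}\u{a}, and a separate argument deals with the residue field of the valuation. The later treatments of Kaveh and Khovanskii \cite{KK} and of Das and Meng \cite{DM} also go through valuations and their semigroups. Recently Cutkosky \cite{C4} used intersection products in place of Okounkov bodies to show that $e(I_p)/p^d$ converges. That argument concerns the multiplicities $e(I_p)$, and does not give the limit of the colengths.

We prove the limit theorem, under the hypothesis $\dim N(\hat R)<d$, by a direct induction on $d$. The statement which makes the induction work involves only a single ideal. It says that there is a constant $C$, depending only on $R$, such that
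$$
\ell_R(R/I^k)\le k^d\left(\ell_R(R/I)+Ct^{d-1}\right)\quad\mbox{whenever }m_R^t\subset I
$$
(Theorem \ref{Powers}). The existence of the limit (Theorem \ref{Limit}) follows from this in the manner of Fekete's lemma on subadditive sequences.

The inequality comes from two observations. First, if $x\in m_R$, then the colength of $I$ is the sum of the colengths in $R/xR$ of the images of the ideals $I:x^i$, and $(I:x^i)^k\subset I^k:x^{ki}$. So the inequality lifts from $R/xR$ to $R$, with the same constant. Second, normalization changes the colength of $I$ by $O(t^{d-1})$, which the error term absorbs. So we can normalize before each cut, and then a generic hypersurface section is again a domain. Beyond basic facts on lengths and normal rings, the only input is Nagata's finiteness of normalization, on which the normalized blow up in \cite{C1} also depends.

The separate devices are not new. For monomial ideals, the first observation is the familiar cutting of a staircase into layers. Colon ideals and hypersurface sections are used to study Lech's inequality $e(I)\le d!\,e(m_R)\ell_R(R/I)$ \cite{Le} by Huneke, Ma, Quy and Smirnov (Lemma 5.1 \cite{HMQS}), and by Chen and Liu \cite{CL}, who combine the filtration by the $I:x^i$ with local Bertini theorems and ultraproducts to prove an asymptotic Lech inequality for isolated singularities. The second observation is a variant of Lemma 5.1 \cite{C1}, and we prove it by an argument which is standard in Hilbert--Kunz theory \cite{Mo}. The generic section is classical; see \cite{Ho}. The closest earlier statement to our inequality that we know of is a lemma of Blum and Liu \cite{BL}, recalled in Section \ref{Applications}. It was proved with Okounkov bodies, and again in characteristic $p$ with Hilbert--Kunz multiplicities in Section 2 of \cite{HMQS}. What we add is the form of the inequality, which survives both cutting and normalizing.

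As applications we obtain an effective form of the lemma of Blum and Liu (Corollary \ref{Lech}), and the ``volume = multiplicity'' formula of Theorem 6.5 \cite{C1}, in the generality of \cite{C3} (Theorem \ref{VolMult}). We do not treat the application to epsilon multiplicities in \cite{C1}, which is obtained there by a second use of the cone construction.

\section{Notation}

Local rings are Noetherian. A local ring $R$ has maximal ideal $m_R$, completion $\hat R$ and nilradical $N(R)$. We write $\ell_R$ for length, $Q(R)$ for the quotient field of a domain, and $\ZZ_+$ for the set of positive integers. The dimension of a module, such as $N(R)$, is that of its support, and the zero module has dimension $-1$. The multiplicity of an $m_R$-primary ideal $I$ is $e(I)=\lim_k d!\,\ell_R(R/I^k)/k^d$, where $d=\dim R$. An ideal containing a power of $m_R$ is allowed to be the unit ideal.

We use the following standard facts. The first three are in Sections 11, 13 and 15 of \cite{Ma2}, and the fourth is in Section 31 of \cite{Ma1}.

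\begin{enumerate}
\item[(F1)] If $d\in\ZZ_+$ and $M$ is a finitely generated $R$-module with $\dim M<d$, then there is a constant $C$ with $\ell_R(M/m_R^tM)\le Ct^{d-1}$ for all $t\in\ZZ_+$.
\item[(F2)] If $R\rightarrow R'$ is a flat local homomorphism with $m_RR'=m_{R'}$, then $\dim R'=\dim R$, and (by tensoring a composition series) $\ell_{R'}(R'/IR')=\ell_R(R/I)$ for all ideals $I$ of finite colength. This applies to $R'=\hat R$, and to $R'=R[T]_{m_RR[T]}$ where $T$ is an indeterminate.
\item[(F3)] A normal local domain of dimension one is a discrete valuation ring. In a normal local domain of dimension at least two, the maximal ideal contains a regular sequence of length two.
\item[(F4)] A Noetherian ring $R$ is a Nagata ring if, for each prime $P$, the integral closure of $R/P$ in each finite extension of $Q(R/P)$ is a finitely generated $R$-module. Complete local rings are Nagata rings. Localizations of Nagata rings, and finitely generated algebras over them, are Nagata rings.
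\end{enumerate}

\section{Colengths and Hypersurface Sections}

\begin{Lemma}\label{Slice} Suppose that $R$ is a local ring, $x\in m_R$, $t\in\ZZ_+$ and $I$ is an ideal containing $m_R^t$. Let $A=R/xR$ and $J_i=(I:x^i)A$. Then $m_A^t\subset J_i$ for all $i\ge 0$, and for all $k\in\ZZ_+$,
$$
\ell_R(R/I)=\sum_{i=0}^{t-1}\ell_A(A/J_i)\quad\mbox{and}\quad \ell_R(R/I^k)\le k\sum_{i=0}^{t-1}\ell_A(A/J_i^k).
$$
\end{Lemma}

\begin{proof} We have $m_A^t\subset IA\subset J_i$. Since $(I+x^{i+1}R):x^i=(I:x^i)+xR$, the sequences
$$
0\rightarrow A/J_i\stackrel{x^i}{\longrightarrow}R/(I+x^{i+1}R)\rightarrow R/(I+x^iR)\rightarrow 0
$$
are exact. Adding lengths for $0\le i<t$ gives the equality, because $x^t\in I$. The same equality for the ideal $I^k\supset m_R^{kt}$ reads
$$
\ell_R(R/I^k)=\sum_{j=0}^{kt-1}\ell_A\left(A/(I^k:x^j)A\right).
$$
If $ki\le j<k(i+1)$, then $(I:x^i)^k\subset I^k:x^{ki}\subset I^k:x^j$. So each of these $k$ terms of the sum is at most $\ell_A(A/J_i^k)$.
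\end{proof}

\begin{Lemma}\label{Generic} Suppose that $R$ is a normal local domain of dimension $d\ge 2$, and let $R'=R[T]_{m_RR[T]}$. Then there exists $x\in m_{R'}$ such that $R'/xR'$ is a domain of dimension $d-1$.
\end{Lemma}

\begin{proof} By (F3) there is a regular sequence $a,b$ in $m_R$. Let $x=aT-b$. Suppose that $af=xg$ with $f,g\in R[T]$. Then $bg\in aR[T]$, so $g\in aR[T]$, and cancelling $a$ gives $f\in xR[T]$. Thus $a$ is a nonzerodivisor on $R[T]/(x)$, and this ring embeds in the domain $R_a[T]/(x)\cong R_a$. Hence $xR[T]$ is a nonzero principal prime contained in $m_RR[T]$. It follows that $R'/xR'$ is a domain of dimension $\dim R'-1=d-1$.
\end{proof}

\begin{Lemma}\label{Compare} Suppose that $R$ is a local ring of dimension $d>0$, and let $W$ be the complement of the union of the primes $P$ with $\dim R/P=d$. Suppose that $M$ and $M'$ are finitely generated $R$-modules with $W^{-1}M\cong W^{-1}M'$. Then there is a constant $C$ such that
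$$
|\ell_R(M/IM)-\ell_R(M'/IM')|\le Ct^{d-1}
$$
for all $t\in\ZZ_+$ and all ideals $I$ containing $m_R^t$.
\end{Lemma}

\begin{proof} Clearing denominators in the isomorphism gives a homomorphism $M\rightarrow M'$ whose cokernel $L$ satisfies $W^{-1}L=0$. Thus $\dim L<d$. The exact sequence $M/IM\rightarrow M'/IM'\rightarrow L/IL\rightarrow 0$ shows that
$$
\ell_R(M'/IM')-\ell_R(M/IM)\le \ell_R(L/m_R^tL).
$$
Now apply (F1), and then interchange $M$ and $M'$.
\end{proof}

\section{A uniform bound on colengths of powers}

\begin{Theorem}\label{Powers} Suppose that $R$ is a local ring of dimension $d>0$ with $\dim N(\hat R)<d$. Then there is a constant $C\ge 0$ such that
\begin{equation}\label{Main}
\ell_R(R/I^k)\le k^d\left(\ell_R(R/I)+Ct^{d-1}\right)
\end{equation}
for all $k,t\in\ZZ_+$ and all ideals $I$ containing $m_R^t$.
\end{Theorem}

\begin{proof} By (F2) we may replace $R$ with $\hat R$. By (F4), it is then enough to prove (\ref{Main}) for all Nagata local rings $R$ of dimension $d$ with $\dim N(R)<d$. We do this by induction on $d$.

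\smallskip
{\it Step 1. The inequality (\ref{Main}) holds, for some $C$, in every normal Nagata local domain $R$ of dimension at most $d$.}

If $\dim R<d$, then $\ell_R(R/I^k)\le \ell_R(R/m_R^{kt})\le C(kt)^{d-1}$ by (F1). If $\dim R=d=1$, then $R$ is a discrete valuation ring, and $\ell_R(R/I^k)=k\,\ell_R(R/I)$.

Suppose that $\dim R=d\ge 2$. Take $R'$ and $x$ as in Lemma \ref{Generic}. Then $A=R'/xR'$ is a Nagata local domain of dimension $d-1$. Let $C$ be the constant which the induction hypothesis provides for $A$. By (F2) and Lemma \ref{Slice}, applied to $IR'$ with $J_i=(IR':x^i)A$,
\begin{align*}
\ell_R(R/I^k)&\le k\sum_{i=0}^{t-1}\ell_A(A/J_i^k)\\
&\le k\sum_{i=0}^{t-1}k^{d-1}\left(\ell_A(A/J_i)+Ct^{d-2}\right)
=k^d\left(\ell_R(R/I)+Ct^{d-1}\right).
\end{align*}

\smallskip
{\it Step 2. The inequality (\ref{Main}) holds, for some $C$, in every Nagata local ring $R$ of dimension $d$ with $\dim N(R)<d$.}

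Let $P_1,\ldots,P_s$ be the primes of $R$ with $\dim R/P_i=d$, and let $W$ be the complement of their union. Let $S$ be the product of the normalizations of the domains $R/P_i$. It is a finitely generated $R$-module, as $R$ is a Nagata ring. The $P_i$ are minimal primes and $N(R)_{P_i}=0$, so each $R_{P_i}$ is a field, and
$$
W^{-1}R\cong\prod_{i=1}^sQ(R/P_i)\cong W^{-1}S.
$$
Thus Lemma \ref{Compare} applies to the modules $R$ and $S$. Let $C_1$ be its constant.

Let $B_1,\ldots,B_r$ be the localizations of $S$ at its maximal ideals. They are normal Nagata local domains of dimension at most $d$. For an ideal $K$ of finite colength in $R$, the Artin ring $S/KS$ is the product of the $B_j/KB_j$, so that
\begin{equation}\label{Sum}
\ell_R(S/KS)=\sum_{j=1}^r[B_j/m_{B_j}:R/m_R]\,\ell_{B_j}(B_j/KB_j).
\end{equation}
Choose $h\in\ZZ_+$ with $m_{B_j}^h\subset m_RB_j$ for all $j$. Then $m_{B_j}^{ht}\subset IB_j$. Applying Step 1 to each $IB_j$, and adding by means of (\ref{Sum}), we get
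$$
\ell_R(S/I^kS)\le k^d\left(\ell_R(S/IS)+C_2t^{d-1}\right)
$$
with $C_2$ depending only on $R$. Finally, Lemma \ref{Compare}, applied first to $I^k\supset m_R^{kt}$ and then to $I\supset m_R^t$, gives
\begin{align*}
\ell_R(R/I^k)&\le \ell_R(S/I^kS)+C_1(kt)^{d-1}\\
&\le k^d\left(\ell_R(R/I)+(2C_1+C_2)t^{d-1}\right).\qedhere
\end{align*}
\end{proof}

\begin{Remark} If $R$ is regular, then Lemma \ref{Slice} is all that is needed. For $d\ge 2$ take $x\in m_R\setminus m_R^2$, so that $R/xR$ is regular. The computation of Step 1 then gives (\ref{Main}) with $C=0$.
\end{Remark}

\section{The limit theorem for graded families}

\begin{Theorem}\label{Limit} Suppose that $R$ is a local ring of dimension $d>0$ with $\dim N(\hat R)<d$, and that $\{I_n\}$ is a graded family of ideals with $m_R^c\subset I_1$ for some $c\in\ZZ_+$. Then
$$
\lim_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d}
$$
exists and is finite. In particular, this holds for every graded family of $m_R$-primary ideals in an analytically unramified local ring of dimension $d>0$.
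\end{Theorem}

The rings of Theorems 4.2, 4.6, 5.2 and 5.8 of \cite{C1} all have $N(\hat R)=0$, so each of those theorems is a special case.

\begin{proof} Replacing $I_n$ with $I_n\cap m_R$ for $n>0$ preserves the hypotheses and changes each colength by at most one. So we may assume that $I_n\subset m_R$ for $n>0$. Note that $m_R^{cn}\subset I_1^n\subset I_n$ for all $n$.

Fix $p\in\ZZ_+$, and write $n=qp+r$ with $0\le r<p$. Then $I_p^{cp}\subset m_R^{cr}\subset I_r$, and so $I_p^{q+cp}\subset I_p^qI_r\subset I_n$. Theorem \ref{Powers}, with $I=I_p$, $t=cp$ and $k=q+cp$, gives
$$
\ell_R(R/I_n)\le (q+cp)^d\left(\ell_R(R/I_p)+C(cp)^{d-1}\right).
$$
Since $(q+cp)/n\rightarrow 1/p$ as $n\rightarrow\infty$,
$$
\limsup_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d}\le\frac{\ell_R(R/I_p)}{p^d}+\frac{Cc^{d-1}}{p}<\infty.
$$
This holds for every $p$. Taking the lower limit of the right hand side as $p\rightarrow\infty$ finishes the proof.
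\end{proof}

\section{Two applications to multiplicities}\label{Applications}

\begin{Corollary}\label{Lech} Suppose that $R$ and $C$ are as in Theorem \ref{Powers}, and that $I$ is an $m_R$-primary ideal containing $m_R^t$. Then
$$
e(I)\le d!\left(\ell_R(R/I)+Ct^{d-1}\right).
$$
\end{Corollary}

\begin{proof} Divide (\ref{Main}) by $k^d/d!$ and let $k\rightarrow\infty$.
\end{proof}

The lemma of Blum and Liu \cite{BL} assumes that $\hat R$ is a domain with algebraically closed residue field. It states that, given $\delta,\epsilon\in(0,1)$, one has $e(I)\le d!(1+\epsilon)\ell_R(R/I)$ for all large $t$ and all ideals with $m_R^t\subset I\subset m_R^{\lceil\delta t\rceil}$. Such ideals have colength at least a fixed positive multiple of $t^d$. So the corollary gives this conclusion whenever $\dim N(\hat R)<d$, with $\epsilon$ of order $1/t$.

The next example shows that the exponent $d-1$ in Corollary \ref{Lech}, and hence in Theorem \ref{Powers}, cannot be lowered.

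\begin{Example} Let $F$ be a field and $R=F[[x_0,\ldots,x_d]]/(f)$, where $f$ is squarefree of order $r>d$. Then $e(m_R^t)=rt^d$, and $\ell_R(R/m_R^t)=\binom{t+d}{d+1}-\binom{t+d-r}{d+1}$ for $t\ge r$. Therefore
$$
e(m_R^t)-d!\,\ell_R(R/m_R^t)=\frac{dr(r-d)}{2}\,t^{d-1}+O(t^{d-2}).
$$
\end{Example}

\begin{Theorem}\label{VolMult} Suppose that $R$ and $C$ are as in Theorem \ref{Powers}, and that $\{I_n\}$ is a graded family of $m_R$-primary ideals. Choose $c\in\ZZ_+$ with $m_R^c\subset I_1$. Then for all $p\in\ZZ_+$,
$$
{\rm vol}(I_*)\le\frac{e(I_p)}{p^d}\le\frac{\ell_R(R/I_p)}{p^d/d!}+\frac{d!\,Cc^{d-1}}{p}.
$$
Consequently
$$
\lim_{n\rightarrow\infty}\frac{\ell_R(R/I_n)}{n^d/d!}=\lim_{p\rightarrow\infty}\frac{e(I_p)}{p^d}=\inf_{p\in\ZZ_+}\frac{e(I_p)}{p^d}.
$$
\end{Theorem}

\begin{proof} Since $I_p^k\subset I_{kp}$, we have $\ell_R(R/I_{kp})\le\ell_R(R/I_p^k)$. Divide by $(kp)^d/d!$ and let $k\rightarrow\infty$. By Theorem \ref{Limit}, this gives the first inequality. The second is Corollary \ref{Lech} with $I=I_p$ and $t=cp$. By Theorem \ref{Limit} again, the upper bound tends to ${\rm vol}(I_*)$ as $p\rightarrow\infty$.
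\end{proof}

\end{document}
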